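\documentclass[11pt]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\nabla}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\p}{\partial}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gt}{\mathcal{G}^\top}
\newcommand{\Gn}{\mathcal{G}^\bot}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

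\begin{document}

\title{Blow-up and non-integrability of the skew mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortex filament equation is globally well-posed and completely integrable. We show that the skew mean curvature flow (SMCF) of $m$ dimensional submanifolds has neither property. For $m\ge3$, every closed solution which is invariant under the rotations of a plane and avoids the axis blows up in finite time in at least one time direction, and a generic such solution blows up in both. The proof uses a monotonicity formula and gives a sharp bound for the lifespan. For $m\ge2$, we determine all local symmetries and conservation laws of the SMCF. The only conserved quantities are the volume and the momenta.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew mean curvature flow} (SMCF) moves a codimension two submanifold by its mean curvature vector, turned through a right angle in the normal plane. It is the localized induction model for vortex membranes in an ideal fluid~\cite{Sh,Kh}, it arises from the Gross--Pitaevskii equation~\cite{J}, and it is the Hamiltonian flow of the volume~\cite{HV}. For curves in $\Real^3$ it is the \emph{vortex filament equation} (VFE), which has two remarkable properties. Every smooth closed curve evolves smoothly for all time. Moreover, the VFE is completely integrable~\cite{Ha}: it has infinitely many commuting flows and conserved integrals of the curvature, the torsion and their derivatives~\cite{LP}.

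In higher dimensions, Song~\cite{S1} proved that the Gauss map of the SMCF still satisfies a Schr\"odinger flow, but with respect to a metric which changes in time. Local well-posedness is known~\cite{SS,S2,HT}, and so is global regularity for small perturbations of planes of dimension at least three~\cite{HLT,SZZ}. In this paper we turn to large solutions and to the algebraic structure of the equation, and show that both properties of the VFE are lost.

More precisely, let $\Si$ be a closed oriented manifold of dimension $m\ge2$. A family of immersions $F(t):\Si\to\Real^{m+2}$ is a solution to the SMCF if
\begin{equation}\label{e:SMCF}
 \p_tF=J\bH,
\end{equation}
where $\bH$ is the mean curvature vector and $J$ is the positive rotation by $\pi/2$ in the normal plane. Each smooth initial immersion has a unique solution on a maximal interval $(T_-,T_+)\ni0$. The second fundamental form $\bA$ is unbounded near every finite endpoint of this interval, and the volume $\Vol$ is conserved.

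Write $\Real^{m+2}=\mathbb{C}\times\Real^m$. Let $\Ga$ be a closed connected oriented manifold of dimension $m-1$ and let $(r,z):\Ga\to(0,\infty)\times\Real^m$ be any immersion. We call
\begin{equation}\label{e:rot}
 F:S^1\times\Ga\to\Real^{m+2},\qquad F(\theta,p)=\big(r(p)e^{i\theta},z(p)\big)
\end{equation}
a \emph{rotational} immersion with \emph{profile} $(r,z)$. The SMCF preserves this form. Let $dA$ be the volume element of the profile and let $dz$ be the volume form of $\Real^m$. Define $\bn:\Ga\to\Real^m$ by $z^*(\iota_edz)=\ip{e}{\bn}dA$ for all $e\in\Real^m$, and set
\[
 \cV=\frac1m\int_\Ga\ip{z}{\bn}\,dA,\qquad P=\frac12\int_\Ga r^2\,\bn\,dA .
\]
Thus $\cV$ is the signed volume enclosed by the projection of the profile to the axis $\Real^m$. Up to a constant factor, $P$ is the linear momentum. We write $\omega_m$ for the volume of the unit ball in $\Real^m$. Our first result is the following

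\begin{thm}\label{t:blowup}
Let $m\ge3$ and let $F$ be a maximal solution to the SMCF with rotational initial data.
\begin{enumerate}
\item If $\cV(0)\ge0$ then $T_+<\infty$, and if $\cV(0)\le0$ then $T_->-\infty$. In particular, no rotational solution exists for all $t\in\Real$.
\item If $P\ne0$, which holds for an open and dense set of profiles, then $T_-$ and $T_+$ are both finite. The lifespan $T_+-T_-$ is bounded in terms of $m$, $\Vol$ and $|P|$ alone.
\item If $\cV(0)=\omega_mR^m>0$, then
\begin{equation}\label{e:lifespan}
 T_+\le\frac{\Vol}{2\pi\,m(m-2)\,\omega_mR^{m-2}}.
\end{equation}
Equality holds if and only if $F(0)$ is an embedding onto the product of a circle and a round $(m-1)$-sphere.
\end{enumerate}
\end{thm}

Dimension two is critical for the argument, and there it gives exponential growth.

\begin{thm}\label{t:surface}
Let $m=2$ and let $F$ be a maximal solution with rotational initial data such that $P\ne0$ or $\cV(0)\ge0$. Then either $T_+<\infty$, or there is $c>0$ such that
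\[
 \max_\Si|\bA(t)|\ge c\,e^{4\pi^2t/\Vol}\qquad\text{for all }t\ge0 .
\]
The analogous statement holds for negative times if $P\ne0$ or $\cV(0)\le0$. The exponential rate is attained by the products of two circles.
\end{thm}

\begin{rem}
The profile is subject to no smallness, convexity or further symmetry assumption. Any closed connected oriented submanifold of codimension two in $\Real^{m+1}$ is a profile after a translation. However, the rotational symmetry is essential to the proof, and ``generic'' refers to the class of rotational immersions. We make no claim about perturbations which break the symmetry.
\end{rem}

We next consider integrability. A \emph{local symmetry} is a normal vector field, given by a smooth function of $t$ and finitely many derivatives of the submanifold, which solves the linearization of (\ref{e:SMCF}). A \emph{conserved density} is a scalar function of the same kind which satisfies a continuity equation along the flow. The precise definitions are in Section~\ref{s:local}. They allow explicit dependence on time and position, and they allow expressions which, like the torsion of a curve, are defined only under an open condition.

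The classical conserved quantities are the volume and the momenta. To a Killing field $K$ of $\Real^{m+2}$ corresponds the momentum
\[
 P_K(F)=\int_\Si F^*\alpha_K,\qquad d\alpha_K=\iota_Kdx,
\]
where $dx$ is the Euclidean volume form. We prove that there are no others.

\begin{thm}\label{t:integrability}
Let $m\ge2$.
\begin{enumerate}
\item Every local symmetry of the SMCF has the form
\begin{equation}\label{e:all}
 cJ\bH+K^\bot+\lambda\,(x^\bot-2tJ\bH),
\end{equation}
where $c,\lambda\in\Real$, $K$ is a Killing field and $x$ is the position vector.
\item Every conserved density has the same Euler--Lagrange expression as $c\Vol+P_K$, for some $c\in\Real$ and some Killing field $K$.
\end{enumerate}
In particular, suppose that $\Si$ admits an immersion in $\Real^{m+2}$, that $f$ is an everywhere defined smooth function, and that
\[
 I(t,F)=\int_\Si f(t,F,\rho,\bA,\n\bA,\dots,\n^l\bA)\,d\mu
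\]
is constant along every solution on $\Si$, where $\rho$ is the Gauss map. Then, for some $c$ and $K$, the difference $I-c\Vol-P_K$ does not depend on $t$ and is invariant under regular homotopy.
\end{thm}

\begin{rem}
The three terms in (\ref{e:all}) generate the time translations, the rigid motions and the scaling. The Gauss--Bonnet integral shows that a topological term must be allowed in the last statement. Nonlocal first integrals are not covered by the theorem.
\end{rem}

Khesin and Yang~\cite{KY} reduced the motion of a product of two round spheres to an ODE, and found that it collapses in finite time when the two dimensions differ. Their solutions $S^1\times S^{m-1}$ are the extremal case of Theorem~\ref{t:blowup}. The theorem shows that their collapse survives every small rotational perturbation. It also shows that their global existence in the opposite time direction is destroyed by a generic rotational perturbation. Khesin~\cite[Remark 3.4]{Kh} expected the SMCF to be non-integrable for $m\ge2$, and Khesin and Yang supported this by showing that the Willmore energy is not conserved. Theorem~\ref{t:integrability} confirms the expectation in the usual sense of higher symmetries and local conservation laws.

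The proof of Theorem~\ref{t:blowup} is a virial argument in the spirit of Glassey~\cite{Gl}. We show that $\cV$ is strictly increasing, and that its derivative and the conserved volume together control the area of the projected profile. The isoperimetric inequality then yields $\cV'\ge\kappa|\cV|^{2-2/m}$. Formally, our monotonicity formula is the weak form of the SMCF in~\cite{J}, tested against a singular divergence-free vector field. Monotone moments of the vorticity play a similar role for symmetric Euler flows without swirl, where they give growth estimates~\cite{CJ,GMT,JL}.

For Theorem~\ref{t:integrability} we follow the symmetry approach to integrability~\cite{MSS,Ol} and study the symbol of a linearized symmetry. The obstruction to a symmetry of high order turns out to be the time derivative of the induced metric, which vanishes for curves. The remaining symmetries are found from the Schr\"odinger flow equation of the Gauss map.

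Section~\ref{s:pre} collects the geometric background. Theorems~\ref{t:blowup} and~\ref{t:surface} are proved in Section~\ref{s:blowup}, and Theorem~\ref{t:integrability} in Section~\ref{s:laws}. The last two sections can be read independently.

\section{Gauss map and variation formulas}\label{s:pre}

\subsection{The Grassmannian manifold}

Let $n=m+2$ and let $G$ be the Grassmannian of oriented $m$-planes in $\Real^n$. It carries the tautological bundles $\Gt$ and $\Gn$, whose fibers at $\rho\in G$ are $T=\rho$ and $N=\rho^\bot$. The complex structure on $N$ is determined by
\begin{equation}\label{e:J}
 \ip{J\nu}{\nu'}=dx(e_1,\dots,e_m,\nu,\nu'),
\end{equation}
where $e_1,\dots,e_m$ is an oriented orthonormal basis of $T$.

We use the following facts from~\cite{S1}. The tangent space $T_\rho G$ is $\Hom(T,N)$, and the Levi-Civita connection of $G$ is the tensor product of the natural connections on $\Gt$ and $\Gn$. We denote all three by $\tn$. The complex structure of $G$ is $X\mapsto JX$, and $\tn J=0$. For $\eta\in T$ and $\nu\in N$, we write $\eta\otimes\nu$ for the map $e\mapsto\ip{\eta}{e}\nu$.

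Sections $\beta$ of $\Gt$ and $\psi$ of $\Gn$ can be regarded as $\Real^n$-valued functions on $G$. Their ordinary derivatives in the direction $X\in\Hom(T,N)$ are
\begin{equation}\label{e:d}
 d\beta(X)=\tn_X\beta+X\beta,\qquad d\psi(X)=\tn_X\psi-X^*\psi .
\end{equation}
For a constant vector $V=V^\top+V^\bot$, this gives
\begin{equation}\label{e:const}
 \tn_XV^\bot=-XV^\top,\qquad \tn_XV^\top=X^*V^\bot .
\end{equation}
Differentiating once more, we find the curvatures of the two bundles,
\begin{equation}\label{e:curv}
 R^\top(X,Y)=X^*Y-Y^*X,\qquad R^\bot(X,Y)=XY^*-YX^* .
\end{equation}
Taking $X=\eta\otimes\nu$ and $Y=\zeta\otimes\nu$, we see that the operators $R^\top(X,Y)$ span $\mathfrak{so}(T)$.

The Gauss map $\rho$ of an immersion pulls $\Gt$ and $\Gn$ back to the tangent and normal bundles, together with their connections, which we denote by $\n$. Its differential and its tension field are
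\[
 d\rho(e_i)=\bA_i:=\bA(e_i,\cdot),\qquad \tau(\rho)=\n\bH .
\]
A normal variation $v$ moves the Gauss map with velocity $\n v$. In particular, along the SMCF we have the Schr\"odinger flow equation of~\cite{S1},
\begin{equation}\label{e:gauss}
 \p_t\rho=J\tau(\rho).
\end{equation}

\subsection{Variation formulas}

Under a variation with normal velocity $\p_sF=v$, we have the standard formulas
\begin{equation}\label{e:var}
 \p_sg=-2\ip{v}{\bA},\qquad \p_sd\mu=-\ip{\bH}{v}d\mu,\qquad \n_s\bH=\Delta v+\cA v,\qquad \n_sJ=0 .
\end{equation}
Here $\Delta$ is the Laplacian of the normal bundle and
\[
 \cA v=\sum_{i,j}\ip{\bA_{ij}}{v}\bA_{ij}=\sum_i\bA_i\bA_i^*v .
\]
Thus the SMCF preserves $d\mu$, and the linearization of $J\bH$ is
\[
 L=J(\Delta+\cA).
\]
By Stokes' theorem and (\ref{e:J}), the first variation of $P_K$ is $\int\ip{JK^\bot}{v}d\mu$. For $v=J\bH$ it equals $\int\ip{K}{\bH}d\mu$, which vanishes because $K$ is a Killing field. Hence $P_K$ is conserved.

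\subsection{Local existence}

We need the following result of Song~\cite[Theorem 1.1 and Section 2]{S2}.

\begin{thm}\label{t:local}
Every smooth immersion of a closed oriented manifold of dimension $m\ge2$ into $\Real^{m+2}$ is the initial value of a unique smooth solution to the SMCF. The time of existence has a lower bound depending only on $\Vol+\|\bH\|^2_{L^p}+\|\bA\|^2_{H^k}$, where $k=[m/2]+1$ and $p>m$ is a fixed exponent close to $m$. Moreover,
\[
 \frac{d}{dt}\|\bA\|_{H^k}^2\le C\|\bA\|_{L^\infty}^2\|\bA\|_{H^k}^2 .
\]
\end{thm}

It follows that a solution with bounded $|\bA|$ on a finite interval extends beyond that interval. Reversing the orientation of $\Si$ changes the sign of $J$, so the same holds backward in time.

\section{Blow-up of rotational SMCF}\label{s:blowup}

\subsection{Motion of the profile}

Let $F(0)$ be rotational. By uniqueness, $F(t,\theta,p)=(y(t,p)e^{i\theta},z(t,p))$ for a complex-valued function $y$. Since $F(t)$ is an immersion, $\p_\theta F\ne0$, so $y$ never vanishes. Since $\p_tF$ is orthogonal to $\p_\theta F$, the argument of $y$ is constant in time. Hence $F(t)$ has the form (\ref{e:rot}) on all of $(T_-,T_+)$.

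We identify $(0,\infty)\times\Real^m$ with the half-space $\theta=0$, and denote by $e_r$ the constant unit vector in the $r$ direction. The normal plane of $F$ at $(0,p)$ is the normal plane of the profile at $p$. The profile moves with velocity $J\bH$, where
\begin{equation}\label{e:H}
 \bH=\bH_\Ga-\frac{e_r^\bot}{r}
\end{equation}
and $\bH_\Ga$ is the mean curvature vector of the profile. Since $d\mu=r\,d\theta\,dA$, the quantity
\[
 W:=\int_\Ga r\,dA=\frac{\Vol}{2\pi}
\]
is conserved.

Let $e_1,\dots,e_{m-1}$ be an oriented orthonormal frame of the profile and let $\Omega=dr\wedge dz$. We give $S^1\times\Ga$ the product orientation. Since $dx=-r\,d\theta\wedge\Omega$, formula (\ref{e:J}) shows that
\begin{equation}\label{e:Omega}
 \Omega(e,v,e_1,\dots,e_{m-1})=-\ip{Je^\bot}{v}
\end{equation}
for every vector $e$ and every normal vector $v$. Finally, $|\bn|$ is the Jacobian of $z:\Ga\to\Real^m$. Therefore
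\begin{equation}\label{e:n}
 |\bn|^2=\det\big(\delta_{ij}-e_i(r)e_j(r)\big)=1-|\n r|^2=|e_r^\bot|^2 .
\end{equation}

\subsection{The monotonicity formula}

\begin{lem}\label{l:mono}
Along a rotational solution, $P$ is constant and
\begin{equation}\label{e:mono}
 \frac{d\cV}{dt}=Q:=\int_\Ga\frac{|\bn|^2}{r}\,dA>0 .
\end{equation}
Moreover, the profiles with $P\neq0$ form an open and dense set in the $C^\infty$ topology.
\end{lem}

\begin{proof}
The quantity $\cV$ is the integral over the profile of the form $\frac1m\iota_zdz$, whose exterior derivative is $dz=\iota_{e_r}\Omega$. By Stokes' theorem and (\ref{e:Omega}), its derivative under a normal variation $v$ is $-\int\ip{Je_r^\bot}{v}dA$. Taking $v=J\bH$ and using (\ref{e:H}), we get
\[
 \frac{d\cV}{dt}=-\int_\Ga\ip{e_r}{\bH}\,dA=-\int_\Ga\Delta_\Ga r\,dA+\int_\Ga\frac{|e_r^\bot|^2}{r}\,dA .
\]
The first integral on the right vanishes, and the second is $Q$ by (\ref{e:n}). It is positive because $|\bn|=1$ at a maximum point of $r$.

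For $e\in\Real^m$, the number $\ip{P}{e}$ is the integral of $\frac12r^2\iota_edz$, whose exterior derivative is $-r\,\iota_e\Omega$. So its derivative under a normal variation $v$ is
\begin{equation}\label{e:dP}
 \int_\Ga r\ip{Je^\bot}{v}\,dA .
\end{equation}
For $v=J\bH$ this equals $\frac1{2\pi}\int_\Si\ip{e}{\bH}d\mu=0$, so $P$ is constant. If $e\ne0$, then $e^\bot=e$ at a maximum point of $\ip{e}{z}$, and hence (\ref{e:dP}) is positive for $v=Je^\bot$. Thus every zero of $P$ can be removed by an arbitrarily small perturbation. Openness is clear.
\end{proof}

\subsection{Two lower bounds}

We use the isoperimetric inequality with multiplicities, in the following form.

\begin{lem}\label{l:iso}
Let $d\ge2$, let $S$ be a closed oriented Riemannian manifold of dimension $d-1$, and let $z:S\to\Real^d$ be a smooth map. Define $\bn$ and the signed volume $\cV$ as in the introduction, with $d$ in place of $m$. Then
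\[
 \int_S|\bn|\,dA\ge d\,\omega_d^{1/d}\,|\cV|^{(d-1)/d}.
\]
If $z$ is an immersion, $\cV>0$ and equality holds, then $z$ is a diffeomorphism onto a round sphere.
\end{lem}

\begin{proof}
The integral cycle $z_\#[S]$ bounds a compactly supported integer-valued function $w$ of bounded variation, namely the winding number of $z$; see~\cite[4.5]{Fe}. That is,
\[
 \int_{\Real^d}w\,\dv Y=\int_S\ip{Y\circ z}{\bn}\,dA
\]
for all smooth vector fields $Y$. Hence $\cV=\int w$, and $|Dw|\le z_\#(|\bn|dA)$ as measures. Since $w$ is integer-valued, $|w|\le|w|^{d/(d-1)}$. The claim now follows from the sharp Sobolev inequality
\[
 d\,\omega_d^{1/d}\|w\|_{L^{d/(d-1)}}\le|Dw|(\Real^d).
\]

If $\cV>0$ and equality holds, then $w$ is the indicator function of an isoperimetric set, which is a ball, and the two measures coincide. An immersion $z$ therefore maps $S$ onto the boundary sphere. It is a covering with the same area as the sphere, so it has one sheet.
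\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
 \Big(\int_\Ga|\bn|\,dA\Big)^2\le WQ .
\end{equation}
Together with Lemma~\ref{l:iso}, this gives the first lower bound,
\begin{equation}\label{e:first}
 Q\ge\kappa|\cV|^q,\qquad q=2-\frac2m,\qquad \kappa=\frac{m^2\omega_m^{2/m}}{W}.
\end{equation}
It degenerates when $\cV$ is small. The second lower bound uses the momentum, which prevents the whole profile from escaping to $r=\infty$.

\begin{lem}\label{l:momentum}
For each $m\ge2$ there is $c_m>0$ such that every profile satisfies
\begin{equation}\label{e:second}
 Q\ge\delta:=c_m\,|P|^{4m-2}\,W^{-4m-1}.
\end{equation}
\end{lem}

\begin{proof}
Assume $P\ne0$ and let $e=P/|P|$. By Fubini's theorem,
\[
 |P|=\int_0^\infty s\,\chi(s)\,ds,\qquad \chi(s):=\int_{\{r>s\}}\ip{e}{\bn}\,dA .
\]
From (\ref{e:CS}) and $|\bn|\le1$ we have
\begin{equation}\label{e:chi}
 |\chi(s)|\le\sqrt{WQ},\qquad |\chi(s)|\le W/s .
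\end{equation}
Let $s$ be a regular value of $r$, and let $|\Ga_s|$ be the $(m-2)$ dimensional measure of $\Ga_s=\{r=s\}$. We claim that
\begin{equation}\label{e:slice}
 |\chi(s)|\le C\,|\Ga_s|\,(W/s)^{1/(m-1)},
\end{equation}
where $C$ depends only on $m$.

Let $\pi$ be the orthogonal projection of $\Real^m$ onto the hyperplane orthogonal to $e$. The form $\iota_edz$ is the pull-back under $\pi$ of the volume form of this hyperplane. If $m\ge3$, Stokes' theorem shows that $\chi(s)$ is the signed volume enclosed by $\pi\circ z|_{\Ga_s}$. This map does not increase lengths, so Lemma~\ref{l:iso} with $d=m-1$ gives $|\chi(s)|^{(m-2)/(m-1)}\le C|\Ga_s|$. Multiplying by $|\chi(s)|^{1/(m-1)}\le(W/s)^{1/(m-1)}$ proves the claim. If $m=2$, then either $\Ga_s$ is empty and $\chi(s)=0$, or $|\Ga_s|\ge1$ and the claim follows from (\ref{e:chi}).

The coarea formula gives $\int_0^\infty s|\Ga_s|\,ds=\int_\Ga r|\n r|\,dA\le W$. We use the first bound in (\ref{e:chi}) for $s<s_0$ and (\ref{e:slice}) for $s>s_0$, and obtain
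\[
 |P|\le\frac{s_0^2}{2}\sqrt{WQ}+CW\,(W/s_0)^{1/(m-1)}.
\]
Choose $s_0=(2C)^{m-1}W^m|P|^{1-m}$, so that the last term equals $|P|/2$. Then $Q\ge|P|^2W^{-1}s_0^{-4}$, which is (\ref{e:second}).
\end{proof}

\subsection{Proof of Theorems~\ref{t:blowup} and~\ref{t:surface}}

By Lemma~\ref{l:mono}, (\ref{e:first}) and (\ref{e:second}), every rotational solution satisfies
\begin{equation}\label{e:ode}
 \cV'>0,\qquad \cV'\ge\max\{\delta,\ \kappa|\cV|^q\},
\end{equation}
where $\delta$ and $\kappa$ do not depend on time. Reversing the orientation of $\Ga$ reverses time and changes the signs of $\cV$ and $P$. So it suffices to prove the one-sided statements for positive times.

\begin{proof}[Proof of Theorem~\ref{t:blowup}]
Since $m\ge3$, we have $q>1$. Suppose $\cV(0)=\omega_mR^m>0$. On $[0,T_+)$ the function $\cV^{1-q}$ is positive and satisfies
\begin{equation}\label{e:riccati}
 (\cV^{1-q})'\le-\kappa(q-1).
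\end{equation}
Therefore
\[
 T_+\le\frac{\cV(0)^{1-q}}{\kappa(q-1)}=\frac{W}{m(m-2)\,\omega_mR^{m-2}},
\]
which is (\ref{e:lifespan}). If $\cV(0)=0$, then $\cV(t)>0$ for small $t>0$, and the same argument applies from that time on. This proves (1).

If $P\ne0$, then $\delta>0$, and (\ref{e:ode}) gives
\[
 T_+-T_-\le\int_{-\infty}^\infty\frac{ds}{\max\{\delta,\kappa|s|^q\}}=\frac{2q}{q-1}\,\delta^{\frac1q-1}\kappa^{-\frac1q}.
\]
Together with the last statement of Lemma~\ref{l:mono}, this proves (2).

It remains to discuss equality in (\ref{e:lifespan}). If it holds, then (\ref{e:riccati}) is an equality on $[0,T_+)$. In particular, at $t=0$ we have equality in (\ref{e:CS}) and in Lemma~\ref{l:iso}. The first means that $|\bn|/r$ is constant. Since $|\bn|=1$ at both the maximum and the minimum of $r$, the function $r$ is constant and $z$ is an immersion. The second then shows that $z$ is a diffeomorphism onto a round sphere.

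Conversely, a product $S^1(a)\times S^{m-1}(b)$ with $\cV>0$ evolves by
\begin{equation}\label{e:product}
 a'=-\frac{m-1}{b},\qquad b'=\frac1a,
\end{equation}
as in~\cite{KY}. Then $(ab)'=-(m-2)$, while $ab^{m-1}$ is constant. So $T_+=a(0)b(0)/(m-2)$, which is the right hand side of (\ref{e:lifespan}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surface}]
Now $q=1$ and $\kappa=4\pi/W=8\pi^2/\Vol$. Suppose $T_+=\infty$. Under either hypothesis, (\ref{e:ode}) shows that $\cV(t_0)>0$ for some $t_0\ge0$. Hence $\cV(t)\ge\cV(t_0)e^{\kappa(t-t_0)}$ for $t\ge t_0$. By Lemma~\ref{l:iso}, the length of the profile is at least $\sqrt{4\pi\cV}$, so that $\min r\le W/\sqrt{4\pi\cV}$. At a minimum point of $r$ the vector $e_r$ is normal, and the second fundamental form in the direction of the circle is $-e_r/r$. Therefore
\[
 \max_\Si|\bA(t)|\ge\frac{\sqrt{4\pi\cV(t)}}{W}\ge c\,e^{\kappa t/2}\qquad\text{for }t\ge t_0 .
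\]
After decreasing $c$, the estimate also holds on $[0,t_0]$. For a product of two circles, (\ref{e:product}) shows that $ab=\Vol/4\pi^2$ is constant and that $a(t)=a(0)e^{-t/(ab)}$. So the rate is attained.
\end{proof}

\section{Symmetries and conservation laws of SMCF}\label{s:laws}

\subsection{Local quantities}\label{s:local}

Let $\cJ^k$ be the manifold of $k$-jets of oriented $m$ dimensional submanifolds of $\Real^n$. Then $\cJ^1=\Real^n\times G$. For $k\ge2$, the projection $\cJ^k\to\cJ^{k-1}$ is an affine bundle. If the submanifold is written as the graph of $u:T\to N$ over its tangent plane, the fiber coordinate is $D^ku(0)\in\mathrm{Sym}^kT^*\otimes N$. For $k=2$ and $k=3$ this coordinate is $\bA$ and $\n\bA$, respectively.

Fix a connected open set $\cU\subset\Real\times\cJ^k$, with $k\ge2$. A \emph{local} function, normal field or tensor is one which depends smoothly on $t$ and on a jet of some finite order lying over $\cU$. It can be evaluated along any submanifold whose jets lie in $\cU$. For a local normal field $\phi$ and a normal variation $v$, we set
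\[
 D\phi(v)=\n_s\phi(t,F+sv)\big|_{s=0}.
\]
This is a linear differential operator in $v$ with local coefficients. The time derivative of $\phi$ along the SMCF is the local normal field
\[
 \n_t\phi=\p_t\phi+D\phi(J\bH).
\]
We use the same notation for the other local quantities. We call $\phi$ a \emph{local symmetry} if
\begin{equation}\label{e:sym}
 \n_t\phi=L\phi
\end{equation}
holds identically. For example, $J\bH$ is a local symmetry.

The \emph{Euler--Lagrange expression} of a local function $f$ is the local normal field $\cE(f)$ such that the first variation of $\int f\,d\mu$ is $\int\ip{\cE(f)}{v}d\mu$ for all compactly supported normal variations $v$. We call $f$ a \emph{conserved density} if
\begin{equation}\label{e:cons}
 \cE(\n_tf)=0 .
\end{equation}
Since the SMCF preserves $d\mu$, this holds whenever $\n_tf$ is the divergence of a local tangent field.

The arguments below are local in the space of jets. We may therefore shrink the domain to a neighborhood of any given jet, and we do so without further comment.

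\subsection{Linearization of a symmetry}

Suppose $\phi$ depends only on $t$ and the $k$-jet, $k\ge2$. Then $\Phi=D\phi$ has order at most $k$. We define symbols by replacing $\n$ with $\xi\in T$. The symbol of order $k$ of $\Phi$ is an endomorphism $\sigma(\xi)$ of $N$. By construction, $\sigma(\xi)\nu$ is the derivative of $\phi$ along the fiber of $\cJ^k\to\cJ^{k-1}$ in the direction $\xi^k\otimes\nu$. These directions span the fiber.

\begin{lem}\label{l:operator}
If $\phi$ is a local symmetry, then the operator $\n_t\Phi+[\Phi,L]$ has order at most two.
\end{lem}

\begin{proof}
Fix $t_0$, an immersion $F$ and a normal field $v$. Let $F_s=F+sv$, and consider the two-parameter family
\[
 F(s,t)=F_s+(t-t_0)J\bH(F_s).
\]
Write $\p_sF=w+Y$, with $w$ normal and $Y$ tangent. At $(0,t_0)$ we have $w=v$ and $Y=0$. The normal and tangential parts of the identity $\p_t\p_sF=\p_s(J\bH)$ at this point give
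\[
 \n_tw=Lv,\qquad \ip{\p_tY}{e_i}=\ip{v}{\n_iJ\bH}-\ip{J\bH}{\n_iv}.
\]

At $t=t_0$, equation (\ref{e:sym}) holds along the family for all small $s$. We apply $\n_s$ to it at $s=0$. By (\ref{e:curv}), the commutator $[\n_s,\n_t]\phi$ is of first order in $v$. Since $\n_s\phi=\Phi w+\n_Y\phi$, the left hand side becomes
\[
 (\n_t\Phi)v+\Phi Lv+\text{terms of order at most one in }v .
\]
The right hand side becomes $L\Phi v+(\n_sL)\phi$. The coefficients of $\n_sL$ are formed from the variations of the metric, of the tangent and normal connections and of $\bA$, and from one derivative of the variation of the normal connection. Each of these involves at most two derivatives of $v$. This proves the lemma.
\end{proof}

\subsection{Differentiation along geodesics}

Let $a$ be a complex-valued smooth function of $t$, of a jet, and of a nonzero vector $\xi\in T$. Along a submanifold it becomes a function on the tangent bundle. We denote its derivative along the geodesic flow by $\cX a$. This is again a function of $t$, of a jet and of $\xi$.

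\begin{lem}\label{l:geodesic}
Suppose $\cX a$ depends only on $t$, $\xi$ and the $2$-jet. Then locally $a$ depends only on $(t,x,\rho,\xi)$, and $\cX a$ is an affine function of $\bA$. If $\cX a=0$, then locally $a$ depends only on $t$ and $|\xi|$.
\end{lem}

\begin{proof}
Suppose $a$ is a function of the $l$-jet, with $l\ge2$. Add $\varepsilon\ip{\eta}{y}^{l+1}\nu/(l+1)!$ to the graph function $u(y)$. To first order in $y$, this changes the $l$-jet at $y$ by $\varepsilon\ip{\eta}{y}\,\eta^l\otimes\nu$ in the fiber direction. It does not change the $2$-jet at the origin. Hence, at the origin, $\cX a$ changes by $\varepsilon\ip{\eta}{\xi}$ times the fiber derivative of $a$ in the direction $\eta^l\otimes\nu$. By hypothesis this change is zero. So the fiber derivative vanishes whenever $\ip{\eta}{\xi}\ne0$, and by continuity for all $\eta$. Thus $a$ depends only on the $(l-1)$-jet, and by induction $a=a(t,x,\rho,\xi)$.

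Along a geodesic, $x$ has velocity $\xi$, the Gauss map has velocity $\bA(\xi,\cdot)$, and $\xi$ is parallel in $\rho^*\Gt$. Therefore
\[
 \cX a=\p_\xi a+\tn_{\bA(\xi,\cdot)}a .
\]
Here $\p_\xi$ differentiates the variable $x$ in the direction $\xi$, and $\tn_X$ is the horizontal lift of $X$ to the total space of $\Gt$. This expression is affine in $\bA$.

Suppose that it vanishes on an open set, and hence for all $\bA$. Since $\xi\ne0$, every $X\in\Hom(T,N)$ has the form $\bA(\xi,\cdot)$ with $\bA$ symmetric. So $\p_\xi a=0$ and $\tn_Xa=0$ for all $X$. Taking brackets of horizontal fields and using (\ref{e:curv}), we see that $a$ is also annihilated by $\mathfrak{so}(T)$ acting on $\xi$. These vertical fields and the horizontal ones span the tangent spaces of the sphere bundles of $\Gt$. Hence locally $a=a(t,x,|\xi|)$. Finally, $\p_\xi a=0$ for all $\xi$ in an open subset of a sphere in $\Real^n$, so $a$ does not depend on $x$.
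\end{proof}

\subsection{Symmetries of higher order}

We identify the endomorphisms of $N$ which commute with $J$ with complex numbers.

\begin{prop}\label{p:order}
Near each point of its domain, a local symmetry has the form
\[
 \phi=c(t)\bH+\psi(t,x,\rho),
\]
where $c=c_1+c_2J$ is complex-valued and $\psi(t,x,\cdot)$ is a local section of $\Gn$.
\end{prop}

\begin{proof}
Let $\phi$ depend on the $k$-jet, $k\ge2$. Split each operator on the normal bundle into its $J$-linear and $J$-antilinear parts, and write $\Phi=\Phi^++\Phi^-$, $\sigma=\sigma^++\sigma^-$ and $\cA=\cA^++\cA^-$. The operators $\n_t$ and $\Delta$ are $J$-linear.

The antilinear part of $\n_t\Phi+[\Phi,L]$ equals $-J(\Phi^-\Delta+\Delta\Phi^-)$ up to terms of order at most $k$. Its symbol of order $k+2$ is $-2|\xi|^2J\sigma^-$. By Lemma~\ref{l:operator}, we get $\sigma^-=0$, so $\Phi^-$ has order at most $k-1$.

The linear part of $[\Phi,J\cA]$ is $[\Phi^+,J\cA^+]+[\Phi^-,J\cA^-]$. It has order at most $k-1$, because the operators in the first bracket have scalar symbols. Lemma~\ref{l:operator} therefore shows that
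\begin{equation}\label{e:linear}
 \n_t\Phi^+-J[\Delta,\Phi^+]\quad\text{has order at most }\max\{k-1,2\}.
\end{equation}
If a $J$-linear operator $\Psi$ has order $l$ and symbol $a$, then $[\Delta,\Psi]$ has order $l+1$ and symbol $2\cX a$. Hence the terms of order $k+1$ in (\ref{e:linear}) give $\cX\sigma=0$. By Lemma~\ref{l:geodesic} and homogeneity,
\begin{equation}\label{e:sigma}
 \sigma(\xi)=c(t)|\xi|^k
\end{equation}
for $\xi$ in an open set. Both sides are analytic on $T\setminus\{0\}$, which is connected because $m\ge2$. So (\ref{e:sigma}) holds for all $\xi\neq0$. If $k$ is odd, then $\sigma(-\xi)=-\sigma(\xi)$ forces $c=0$.

Suppose that $k\ge4$ is even. Write $\Phi^+=c\,\Delta^{k/2}+\Psi$, where $\Psi$ has order at most $k-1$, and let $a$ be the symbol of order $k-1$ of $\Psi$. By (\ref{e:var}), we have $\p_tg^{ij}=2\ip{J\bH}{\bA^{ij}}$. Since $\Delta$ commutes with $c\,\Delta^{k/2}$, the terms of order $k$ in (\ref{e:linear}) give
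\begin{equation}\label{e:obstruction}
 2J\,\cX a=c'\,|\xi|^k+k\,c\,|\xi|^{k-2}\ip{J\bH}{\bA(\xi,\xi)} .
\end{equation}
The right hand side depends only on $t$, $\xi$ and the $2$-jet. By Lemma~\ref{l:geodesic}, it must be affine in $\bA$. On the other hand, $\ip{J\bH}{\bA(\xi,\xi)}$ is a nonzero quadratic form in $\bA$. Indeed, let $\eta=\xi/|\xi|$, choose a unit vector $\zeta\in T$ orthogonal to $\eta$ and a unit normal $\nu$, and take
\[
 \bA=\eta\otimes\eta\otimes\nu+\zeta\otimes\zeta\otimes J\nu .
\]
Then $J\bH=J\nu-\nu$, and the form takes the value $-|\xi|^2$. Therefore $c=0$.

We have shown that $\sigma=0$ whenever $k\ge3$. In that case $\phi$ locally depends only on the $(k-1)$-jet. By induction we may assume that $k=2$. Then (\ref{e:sigma}) says that $\phi$ and $c(t)\bH$ have the same derivative with respect to $\bA$. This proves the proposition.
\end{proof}

\subsection{Symmetries of second order}

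\begin{prop}\label{p:second}
A local symmetry of the form $\phi=c(t)\bH+\psi(t,x,\rho)$ is locally given by (\ref{e:all}).
\end{prop}

\begin{proof}
By (\ref{e:var}), we have $(\n_t-L)J\bH=0$ and $(\n_t-L)\bH=[\cA,J]\bH$. For a vector $e\in\Real^n$, let $\p_e\psi$ denote the derivative of $\psi$ in the variable $x$. The map $(F,\rho)$ into $\Real^n\times G$ has tension field $(\bH,\tau)$, where $\tau=\tau(\rho)$. By (\ref{e:gauss}), its time derivative is $(J\bH,J\tau)$. The chain rule gives
\begin{align*}
 \n_t\psi&=\p_t\psi+\p_{J\bH}\psi+\tn_{J\tau}\psi,\\
 \Delta\psi&=\p_{\bH}\psi+\tn_\tau\psi+\sum_i\Big(\p_{e_i}\p_{e_i}\psi+2\tn_{\bA_i}\p_{e_i}\psi+\tn^2\psi(\bA_i,\bA_i)\Big).
\end{align*}
Thus (\ref{e:sym}) is a polynomial identity in the independent variables $\bA$ and $\n\bA$. It holds on an open set, so each homogeneous part vanishes identically. Since $\tau=\n\bH$ can be any element of $\Hom(T,N)$, we obtain
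\begin{align}
 c_1[\cA,J]\bH&=0,\label{e:1}\\
 \tn_{JX}\psi-J\tn_X\psi&=0,\label{e:2}\\
 \sum_i\tn^2\psi(\bA_i,\bA_i)+\cA\psi&=0,\label{e:3}\\
 c'\bH+\p_{J\bH}\psi-J\p_{\bH}\psi-2J\sum_i\tn_{\bA_i}\p_{e_i}\psi&=0,\label{e:4}\\
 \p_t\psi-J\sum_i\p_{e_i}\p_{e_i}\psi&=0,\label{e:5}
\end{align}
for all $X\in\Hom(T,N)$ and all symmetric $\bA$. For $\bA=\eta\otimes\eta\otimes\nu$ with unit vectors $\eta$ and $\nu$, we have $[\cA,J]\bH=-J\nu$. So (\ref{e:1}) gives $c_1=0$.

Next we fix $(t,x)$ and show that $\psi$ is the normal part of a constant vector. Set
\[
 B(X,Y)=\tn^2\psi(X,Y)+YX^*\psi .
\]
This form is symmetric by (\ref{e:curv}), and it is $J$-linear in $Y$ by (\ref{e:2}). Hence it is complex bilinear. Equation (\ref{e:3}) reads $\sum_iB(\bA_i,\bA_i)=0$. Taking $\bA=\eta\otimes\eta\otimes\nu$, we get $B(\eta\otimes\nu,\eta\otimes\nu)=0$ for all $\eta\in T$. For a fixed $\nu\neq0$, the elements $\eta\otimes\nu$ span $\Hom(T,N)$ over $\mathbb{C}$. By polarization, $B=0$.

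By (\ref{e:2}), there are unique sections $\beta_1,\beta_2$ of $\Gt$ such that
\[
 \tn_Y\psi=Y\beta_1+JY\beta_2\qquad\text{for all }Y .
\]
The identity $B=0$ becomes $\tn_X\beta_1=-X^*\psi$ and $\tn_X\beta_2=0$. A parallel section of $\Gt$ is annihilated by the curvature, and hence by $\mathfrak{so}(T)$. As $m\ge2$, it follows that $\beta_2=0$. Now (\ref{e:d}) shows that the vector $V=\psi-\beta_1$ satisfies
\[
 dV(X)=\tn_X\psi-X^*\psi-\tn_X\beta_1-X\beta_1=0 .
\]
So $V=V(t,x)$ does not depend on $\rho$, and $\psi=V^\bot$.

Let $S$ be the symmetric part of the derivative of $V$ in $x$. By (\ref{e:const}), equation (\ref{e:4}) becomes
\begin{equation}\label{e:6}
 c_2'J\bH+(\p_{J\bH}V)^\bot-J(\p_{\bH}V)^\bot+2J\sum_{i,j}S(e_i,e_j)\bA_{ij}=0 .
\end{equation}
Taking $\bA$ trace-free, we see that $S|_T$ is a multiple of the metric. This holds for an open set of planes $T$, and so by analyticity for all of them. Since $m\ge2$, any two vectors lie in a common $m$-plane. Hence $S=\lambda\,\mathrm{Id}$ for some function $\lambda(t,x)$.

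The restriction of a skew-symmetric form to $N$ is a multiple of $J$. So the two middle terms of (\ref{e:6}) cancel, and we are left with $c_2'+2\lambda=0$. In particular, $\lambda$ depends only on $t$. Thus $V-\lambda x$ is a Killing field for each $t$, and $V$ is affine in $x$. Now (\ref{e:5}) says that $(\p_tV)^\bot=0$ for an open set of planes, which means that $\p_tV=0$. Therefore $\lambda$ is constant, $V=K+\lambda x$ for a fixed Killing field $K$, and $c_2+2\lambda t$ is constant. This is (\ref{e:all}).
\end{proof}

\subsection{Proof of Theorem~\ref{t:integrability}}

To pass from conservation laws to symmetries, we use Noether's argument (cf.~\cite{Ol}). For a local normal field $E$ and normal fields $v,w$, one of which has compact support, set
\[
 b_E(v,w)=\int\Big(\ip{DE(v)}{w}-\ip{\bH}{v}\ip{E}{w}\Big)d\mu .
\]
If $E=\cE(f)$ and $v,w$ have compact support, then $b_E(v,w)$ is the mixed derivative at $s=s'=0$ of $\int f\,d\mu$ along $F+sv+s'w$. Hence $b_E$ is symmetric. By a cut-off, it suffices for this that one of $v,w$ has compact support.

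\begin{lem}\label{l:noether}
If $f$ is a conserved density, then $J\cE(f)$ is a local symmetry.
\end{lem}

\begin{proof}
Let $E=\cE(f)$. Integration by parts shows that $Df(v)-f\ip{\bH}{v}$ differs from $\ip{E}{v}$ by a divergence. Taking $v=J\bH$, we see that $\n_tf$ differs from $\p_tf+\ip{E}{J\bH}$ by the divergence of a local tangent field. So (\ref{e:cons}) gives, for every compactly supported $v$,
\[
 0=\int\ip{\p_tE}{v}\,d\mu+b_E(v,J\bH)+\int\ip{E}{Lv}\,d\mu .
\]
We have $b_E(v,J\bH)=b_E(J\bH,v)=\int\ip{DE(J\bH)}{v}d\mu$, and the adjoint of $L$ is $-(\Delta+\cA)J$. Hence $\n_tE=(\Delta+\cA)JE$. Applying $J$, we obtain $\n_t(JE)=L(JE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:integrability}]
By Propositions~\ref{p:order} and~\ref{p:second}, a local symmetry has the form (\ref{e:all}) near each point of its domain. The fields (\ref{e:all}) are real analytic on $\Real\times\cJ^2$, so two of them which agree on an open set agree everywhere. Since the domain is connected, (1) follows.

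Let $f$ be a conserved density. By Lemma~\ref{l:noether} and (1),
\[
 \cE(f)=(c-2\lambda t)\bH-JK^\bot-\lambda Jx^\bot .
\]
The fields $-\bH$ and $JK^\bot$ are the Euler--Lagrange expressions of $\Vol$ and $P_K$. So it remains to show that $\lambda=0$. Otherwise $b_E$ would be symmetric for $E=Jx^\bot$. By (\ref{e:const}), we have $DE(v)=Jv-J\n_{x^\top}v$. Moreover,
\[
 \ip{\bH}{v}\ip{E}{w}-\ip{\bH}{w}\ip{E}{v}=\ip{J\bH}{E}\ip{Jv}{w}=\ip{\bH}{x}\ip{Jv}{w}.
\]
Using $\dv x^\top=m+\ip{\bH}{x}$, we find
\begin{align*}
 b_E(v,w)-b_E(w,v)&=\int\Big(2\ip{Jv}{w}-\n_{x^\top}\ip{Jv}{w}-\ip{\bH}{x}\ip{Jv}{w}\Big)d\mu\\
 &=(m+2)\int\ip{Jv}{w}\,d\mu .
\end{align*}
This is not zero for $w=Jv\ne0$. Hence $\lambda=0$, which proves (2).

Finally, suppose that $I=\int_\Si f\,d\mu$ is constant along every solution on $\Si$. By Theorem~\ref{t:local}, we have $\int_\Si\n_tf\,d\mu=0$ for every $t$ and every immersion of $\Si$. So $\cE(\n_tf)$ vanishes along all such immersions. Every jet is attained by one of them: we move a given immersion rigidly so that the oriented tangent planes match at a point, and then modify it near that point as a graph. Thus $f$ is a conserved density.

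By (2), there are $c$ and $K$ such that $I-c\Vol-P_K$ has zero first variation. For each $t$, this difference therefore depends only on the regular homotopy class of the immersion. It is also constant along every solution, and a solution is a regular homotopy. Hence it does not depend on $t$.
\end{proof}

\end{document}
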